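\documentclass{amsart}
\title[On a sharp form of Hilbert's theorem]{On a sharp form of Hilbert's theorem at every scale}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath,amsfonts,amsthm}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\R{\mathbb R}
\def\Hy{\mathbb H}
\def\om{\omega}
\def\ts{\tilde\sigma}
\def\td{\tilde\delta}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\begin{abstract}
We prove that a $C^2$ surface of curvature $-1$ in $\R^3$ containing a square of asymptotic lines with diagonal $d$ has a principal curvature of size at least $\cosh(d/2)$. For every $d$ the bound is attained, and only by Minding's hyperboloid. We deduce that, for every radius $R$, the hyperboloid minimizes the maximal curvature among the isometric immersions of the hyperbolic disc with two mirror symmetries, and that it is a local minimizer among all isometric immersions. The minimum is $\cosh R$.
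\end{abstract}
\maketitle

\section{Introduction}
A pseudospherical surface is a surface in $\R^3$ with Gauss curvature $-1$. Two asymptotic lines pass through each of its points, and opposite sides of a quadrilateral formed by these lines have equal length. If $\om$ is the angle between the lines, the principal curvatures have sizes $\tan(\om/2)$ and $\cot(\om/2)$. Hazzidakis \cite{Ha} found that the area of such a quadrilateral is the alternating sum of $\om$ at its vertices, and so is less than $2\pi$. This is the basis of Hilbert's theorem \cite{Hi} that the hyperbolic plane has no smooth isometric immersion in $\R^3$.

Bounded domains of the hyperbolic plane can be immersed, and one can ask how much they have to bend. Gemmer and Venkataramani \cite{GV} studied this question in connection with thin elastic sheets. Their numerical work led them to solutions of the pendulum equation, that is, to Minding's hyperboloids of revolution \cite{Mi}. A hyperboloid contains a disc of radius $R$ on which the principal curvatures are at most $\cosh R$, and the problem is to decide whether any surface does better. It was recently proved in \cite{E} that the logarithm of the optimal bound for $C^2$ immersions of the disc is of order $R$.

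In this paper we prove exact bounds, with no restriction on the size of the surface. Our main result is an isoperimetric companion to Hazzidakis' formula. Consider an asymptotic quadrilateral with four equal sides on which $\om\ge2\alpha$, and let $d$ be the distance between two opposite vertices at which its interior angle is $\om$. We show that
\[
\mathrm{Area}\ \ge\ 4\Big(\arcsin\big(\sin\alpha\,\cosh\tfrac d2\big)-\alpha\Big).
\]
It follows that some principal curvature on the quadrilateral has size at least $\cosh(d/2)$, and that the hyperboloid is the only extremal. This solves the minimization problem for asymptotic squares of given diagonal. For discs of any radius $R$ we obtain the bound $\cosh R$ in two cases: for all immersions with the two mirror symmetries of a saddle, and for all immersions that are $C^2$-close to the hyperboloid. We do not prove it for arbitrary immersions of the disc.

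The proof follows two opposite vertices of a square as the square grows. Working with pairs of points is a familiar device for parabolic equations (\cite{Hu,AC}); here the equations are hyperbolic. In section 2 we recall the classical facts and show that four angles attached to the geodesic diagonal satisfy a closed first order system. The system has a comparison principle as long as two of its coefficients are positive. In section 3 we prove that they always are, and we derive the inequalities for squares and for discs. The last section explains what is missing for general discs.

\section{Background and initial results}
\subsection{Chebyshev nets and pseudospherical surfaces}
Let $\Hy$ be the oriented hyperbolic plane of curvature $-1$.

\begin{definition}[Chebyshev net]
A \emph{Chebyshev net} is a $C^1$ map $X$ from a closed coordinate rectangle in the $(u,v)$-plane to $\Hy$, with continuous mixed derivative, such that $X_u$ and $X_v$ are unit vectors and the oriented angle $\om$ from $X_u$ to $X_v$ lies in $(0,\pi)$.
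\end{definition}

The vector $\nabla_vX_u=\nabla_uX_v$ is orthogonal to both $X_u$ and $X_v$, so it vanishes. Thus \emph{$X_u$ is parallel along the $v$-lines and $X_v$ is parallel along the $u$-lines}. Given a subrectangle $S=[u_0,u_1]\times[v_0,v_1]$, we always name its vertices
\[
P=(u_1,v_1),\qquad P'=(u_0,v_0),\qquad Q=(u_1,v_0),\qquad Q'=(u_0,v_1).
\]
Since the holonomy around $\partial S$ is the enclosed area, we have Hazzidakis' formula
\begin{equation}\label{haz}
A(S):=\iint_S\sin\om\,du\,dv=\om(P)+\om(P')-\om(Q)-\om(Q').
\end{equation}
The net $X(-v,u)$, which we call the \emph{rotated net}, has angle $\pi-\om$. Passing to it exchanges the diagonals $PP'$ and $QQ'$.

The following theorem is classical for smooth surfaces. For $C^2$ surfaces it is due to Hartman and Wintner \cite{HW}; see also \cite{DS}.

\begin{theorem}\label{hw}
Let $f:U\to\R^3$ be a $C^2$ isometric immersion of an open set $U\subset\Hy$. Near each point, a positively oriented pair of continuous unit vector fields in the two asymptotic directions is the pair of coordinate fields of a $C^1$ chart $(u,v)$. The inverse of the chart is a Chebyshev net, and the second fundamental form is $\pm2\sin\om\,du\,dv$.
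\end{theorem}

If $U$ is simply connected, the forms $du,dv$ are globally defined. They integrate to a $C^1$ local diffeomorphism $\Phi:U\to\R^2$.

\begin{definition}[Asymptotic square]
An \emph{asymptotic square} of $f$ is a Chebyshev net in $U$, defined on a square, whose coordinate lines are asymptotic lines of $f$. Its \emph{diagonal} is the hyperbolic distance between $X(P)$ and $X(P')$.
\end{definition}

By Theorem \ref{hw} the principal curvatures have sizes $\tan(\om/2)$ and $\cot(\om/2)$. So both are at most $M$ in size if and only if
\begin{equation}\label{range}
2\alpha\le\om\le\pi-2\alpha,\qquad\text{where }\cot\alpha=M,\quad 0<\alpha\le\pi/4 .
\end{equation}

\subsection{Minding's hyperboloid}\label{minding}
For $0<\alpha<\pi/2$ and $\sin\alpha\cosh r<1$ define
\begin{equation}\label{Theta}
\Theta_\alpha(r)=\arcsin(\sin\alpha\cosh r),\qquad\text{so that}\quad
\Theta_\alpha'=\tanh r\,\tan\Theta_\alpha,\quad \Theta_\alpha(0)=\alpha .
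\end{equation}
Let $(\rho,z)$ be Fermi coordinates on $\Hy$, with metric $d\rho^2+\cosh^2\!\rho\,dz^2$. Minding's hyperboloid is the isometric immersion of the strip $\sin\alpha\cosh\rho<1$ in $\mathbb C\times\R$ given by
\[
f_\alpha(\rho,z)=\Big(\tan\alpha\cosh\rho\;e^{iz\cot\alpha},\ \int_0^\rho\sqrt{1-\tan^2\!\alpha\,\sinh^2x}\,dx\Big).
\]
Its principal curvatures have sizes $\tan\Theta_\alpha(\rho)$ and $\cot\Theta_\alpha(\rho)$. With a suitable orientation its asymptotic coordinates are
\begin{equation}\label{st}
u+v=s=\int_0^\rho\frac{dx}{\cos\Theta_\alpha(x)},\qquad u-v=t=\frac z{\sin\alpha},
\end{equation}
and $\om=2\Theta_\alpha(\rho)$. As a function of $s$, the angle is the solution of
\begin{equation}\label{pendulum}
\om''=\sin\om,\qquad \om(0)=2\alpha,\quad \om'(0)=0 .
\end{equation}

Given $R>0$, choose $\alpha$ with $\cot\alpha=\cosh R$. Then $\Theta_\alpha(R)=\pi/2-\alpha$, so the largest principal curvature on the strip $|\rho|\le R$ is $\cosh R$. This strip contains the disc of radius $R$ about the origin. It also contains the asymptotic square $|s|+|t|\le s(R)$, whose diagonal is $2R$. We call it \emph{Minding's square}.

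\subsection{The diagonal of a growing square}
Fix a Chebyshev net on a square. For a subsquare $S$ of side $\ell>0$ let
\[
2r=\dist\big(X(P'),X(P)\big).
\]
If $r>0$, let $T$ be the unit tangent of the geodesic from $X(P')$ to $X(P)$. We define $p$ to be the oriented angle from $X_u(P)$ to $T$, and $q$ to be the oriented angle from $T$ to $X_v(P)$. The angles $p'$ and $q'$ are defined in the same way at $P'$.

As $\ell\to0$, the displacement from $X(P')$ to $X(P)$ is $\ell(X_u+X_v)+o(\ell)$, uniformly in $S$. Hence $r>0$ for small squares, and there we choose the values of $p,q,p',q'$ that are close to $\om/2$. Suppose that $r>0$ for all subsquares of side less than some number. These subsquares form a convex set of parameters, so the four angles extend continuously to them as real numbers, and
\[
p+q=\om(P),\qquad p'+q'=\om(P').
\]
We will use the combinations
\[
\sigma=\frac{p+q'}2,\quad \delta=\frac{p-q'}2,\qquad \ts=\frac{q+p'}2,\quad \td=\frac{q-p'}2 .
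\]
Notice that
\begin{equation}\label{sum}
\sigma+\ts=\tfrac12\big(\om(P)+\om(P')\big)<\pi .
\end{equation}

\begin{proposition}\label{system}
Let a dot denote $d/d\ell$. If the square grows with $Q$ fixed, then $\sigma\to\om(Q)/2$ as $\ell\to0$, and
\begin{equation}\label{growQ}
\dot r=\cos\ts\cos\td,\qquad \dot\sigma=\tanh r\,\sin\ts\cos\td,\qquad 2\dot\delta=\coth r\,(\sin q-\sin p').
\end{equation}
If it grows with $Q'$ fixed, then $\ts\to\om(Q')/2$ as $\ell\to0$, and
\begin{equation}\label{growQ'}
\dot r=\cos\sigma\cos\delta,\qquad \dot{\ts}=\tanh r\,\sin\sigma\cos\delta .
\end{equation}
\end{proposition}
\begin{proof}
Let the ends of a geodesic segment of length $d=2r$ move. Call $b'$ and $b$ the components, along the left normal of the segment, of the velocities of its initial and final points. The normal part of the Jacobi field of this variation is $(b\sinh x+b'\sinh(d-x))/\sinh d$. So, with respect to parallel frames, $T$ rotates at the rates
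\begin{equation}\label{rot}
\Omega=b\coth d-\frac{b'}{\sinh d},\qquad \Omega'=\frac b{\sinh d}-b'\coth d
\end{equation}
at the final and the initial point, respectively.

When $Q$ is fixed, $X(P)$ moves with velocity $X_v$ and $X(P')$ moves with velocity $-X_u$. Hence $\dot d=\cos q+\cos p'$, $b=\sin q$ and $b'=\sin p'$. The vectors $X_u(P)$ and $X_v(P')$ are parallel during this motion, so $\dot p=\Omega$ and $\dot q'=-\Omega'$. Adding and subtracting, and using
\[
\coth d-\frac1{\sinh d}=\tanh r,\qquad \coth d+\frac1{\sinh d}=\coth r,
\]
we obtain (\ref{growQ}). To obtain (\ref{growQ'}), exchange $u$ with $v$ and reverse the orientation of $\Hy$. This exchanges $Q$ with $Q'$, $p$ with $q$, and $p'$ with $q'$.
\end{proof}

No derivative of $\om$ appears in these equations, so it is enough that $\om$ be continuous.

\section{Optimality of the hyperboloid}
The factors $\cos\td$ and $\cos\delta$ in (\ref{growQ}) and (\ref{growQ'}) only change the speed at which $(r,\sigma)$ and $(r,\ts)$ evolve. We first show that they never reverse its sign. We then treat squares and discs separately.

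\subsection{The case of squares}
\begin{lemma}\label{sign}
Every subsquare of positive side satisfies
\[
r>0,\qquad 0<\sigma,\ts<\pi,\qquad |\delta|,|\td|<\pi/2 .
\]
\end{lemma}
\begin{proof}
Choose $\kappa>0$ with $2\kappa\le\om\le\pi-2\kappa$ everywhere. Define the \emph{gap} of a subsquare by
\[
g(S)=\max_{QP}\om-\min_{P'Q}\om-2\delta ,
\]
where $QP$ and $P'Q$ are its right and bottom sides. If $g(S)\ge-\kappa$, then $2\delta\le\pi-3\kappa$. The symmetry used in Proposition \ref{system} exchanges $(\sigma,\delta)$ with $(\ts,\td)$. The symmetry $(u,v)\mapsto(-u,-v)$ exchanges $p$ with $p'$ and $q$ with $q'$, and so it exchanges $(\sigma,\delta)$ with $(\ts,-\td)$. These symmetries give each square four gaps. If all four are at least $-\kappa$, then $|\delta|,|\td|<\pi/2$.

Call a square \emph{good} if $r,\sigma,\ts>0$ and its four gaps are greater than $-\kappa$. The gaps tend to $0$ with the side, so small squares are good. Let $\ell_*$ be the largest number, not exceeding the side of the whole square, such that all subsquares of side less than $\ell_*$ are good. We will show that every subsquare $S$ of side $\ell_*$ is good. By compactness $\ell_*$ is then the side of the whole square, and the lemma follows using (\ref{sum}).

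\smallskip
{\it Positivity of $\sigma$, $\ts$ and $r$}. For squares of side $\ell<\ell_*$, equation (\ref{growQ}) gives
\[
\sigma=\tfrac12\om(Q)+\int_0^\ell\tanh r\,\sin\ts\cos\td\;d\ell',
\]
where the integrand is evaluated on the square with vertex $Q$ and side $\ell'$. The integrand is continuous and lies in $[0,1]$. So $\sigma$ extends continuously to squares of side $\ell_*$, and it is positive there. The same holds for $\ts$.

By (\ref{sum}), one of $\sigma(S)$ and $\ts(S)$ is less than $\pi/2$; say $\ts(S)$ is. As a square grows to $S$ with $Q$ fixed, $\dot r=\cos\ts\cos\td$ is then positive in the final part of the motion. Therefore $r(S)>0$. In particular the four angles extend to a neighborhood of $S$, the gaps of $S$ are at least $-\kappa$, and $|\delta|,|\td|<\pi/2$ at $S$.

\smallskip
It remains to exclude that a gap of $S$ equals $-\kappa$. By symmetry assume $g(S)=-\kappa$. Since $q=\om(P)-p$ and $p'=\om(P')-q'$, we have $q-p'\le g(S)<0$. Also $q+p'=2\ts>0$. Thus
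\begin{equation}\label{qp}
-p'<q<p' .
\end{equation}
In each of two cases we will find a smaller square with a smaller gap, which contradicts the definition of $\ell_*$.

\smallskip
{\it Case $p'\le\pi/2$}. By (\ref{qp}), $\sin q<\sin p'$. Shrink $S$ slightly with $Q$ fixed. By (\ref{growQ}), $\delta$ strictly increases. The right and bottom sides are replaced by subsets of themselves, so the maximum in $g$ does not increase and the minimum does not decrease. Hence $g$ strictly decreases.

\smallskip
{\it Case $p'>\pi/2$}. Let $\theta=\om(P')/2\in(0,\pi/2)$. By (\ref{sum}) and $\sigma>0$ we have $\ts<\pi/2+\theta$. So $p'=\ts-\td<\pi+\theta$, and $0<p'-\theta<\pi$. It follows that
\begin{equation}\label{sines}
\sin p'-\sin q'=2\cos\theta\,\sin(p'-\theta)>0 .
\end{equation}
This time we shrink $S$ with $P$ fixed. Let $S_h$ be the square with vertices $P$ and $P'_h=(u_0+h,v_0+h)$, and let $p_h,p'_h,q'_h$ be its angles. For $u_0+h\le u\le u_1$, formula (\ref{haz}) gives
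\[
\om(u,v_0+h)-\om(P'_h)\ \ge\ \om(u,v_0)-\om(u_0+h,v_0).
\]
The right side of $S_h$ is contained in that of $S$, and $\om(P'_h)=p'_h+q'_h$. Therefore
\begin{equation}\label{gh}
g(S_h)\le\max_{QP}\om-\min_{P'Q}\om-p_h+\hat q_h,\qquad\text{where }\hat q_h=\om(u_0+h,v_0)-p'_h .
\end{equation}

To compute $\hat q_h$, transport $X_v(P')$ in parallel from $P'$ to $(u_0+h,v_0)$ and then to $P'_h$. On the first leg the transported vector is $X_v$. On the second leg it keeps the angle $\om(u_0+h,v_0)$ with $X_u$. So $\hat q_h$ is the angle from $T$ to the transported vector at $P'_h$, and $\hat q_0=q'$. We apply (\ref{rot}) with $b=0$. On the first leg $b'=-\sin p'+o(1)$, and on the second $b'=\sin q'+o(1)$. The angle $p$ changes at the rate $\Omega$ and the angle of the transported vector at the rate $-\Omega'$. Hence
\[
\hat q_h-p_h=q'-p+h\coth r\,(\sin q'-\sin p')+o(h).
\]
By (\ref{sines}) and (\ref{gh}), $g(S_h)<g(S)$ for small $h>0$.
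\end{proof}

We can now prove the isoperimetric inequality.

\begin{theorem}\label{iso}
Let $X$ be a Chebyshev net on a square $S$, and let $2r$ be the distance between $X(P')$ and $X(P)$. Assume that $\om\ge2\alpha>0$ on the segment $QQ'$. Then $\sin\alpha\cosh r<1$ and
\begin{equation}\label{area}
A(S)\ \ge\ 4\big(\Theta_\alpha(r)-\alpha\big),
\end{equation}
with equality if and only if $\om=2\alpha$ on all of $QQ'$. In particular
\begin{equation}\label{two}
\om(P)+\om(P')\ \ge\ 4\,\Theta_\alpha(r).
\end{equation}
\end{theorem}
\begin{proof}
Let $\mathcal F$ be the family of subsquares whose own vertices $Q$ and $Q'$ lie on the given segment. A square of $\mathcal F$ stays in $\mathcal F$ when it shrinks with $Q$ or $Q'$ fixed.

Let $0<\beta\le\alpha$ and write $\Theta=\Theta_\beta(r)$ wherever this is defined. When a square grows with $Q$ fixed, (\ref{Theta}) and (\ref{growQ}) give
\begin{equation}\label{coop}
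\frac d{d\ell}(\sigma-\Theta)=\frac{\tanh r\,\cos\td}{\cos\Theta}\,\sin(\ts-\Theta).
\end{equation}
When it grows with $Q'$ fixed, the same equation holds with $(\sigma,\delta)$ and $(\ts,\td)$ exchanged. By Lemma \ref{sign} the fraction is positive in both equations.

First let $\beta<\alpha$. We claim that on $\mathcal F$ we have $\sin\beta\cosh r<1$ and $\sigma,\ts>\Theta$. This is true for small squares. Assume it is true for all sides less than $\ell$. For these squares $\sigma-\Theta$ and $\ts-\Theta$ lie in $(0,\pi)$, so (\ref{coop}) and its companion give
\[
\sigma-\Theta\ge\tfrac12\om(Q)-\beta\ge\alpha-\beta,\qquad \ts-\Theta\ge\alpha-\beta .
\]
By (\ref{sum}) also $\Theta\le\frac12\max_S\om<\pi/2$. These three bounds persist at side $\ell$, and the claim follows by continuity and compactness. Letting $\beta\to\alpha$, we conclude that $\Theta=\Theta_\alpha(r)$ is defined on $\mathcal F$, that it is bounded away from $\pi/2$, and that $\sigma,\ts\ge\Theta$.

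Now take $\beta=\alpha$. By (\ref{haz}) and (\ref{sum}),
\[
\tfrac12A(S)-2(\Theta-\alpha)=\Big[\sigma-\Theta-\big(\tfrac12\om(Q)-\alpha\big)\Big]+\Big[\ts-\Theta-\big(\tfrac12\om(Q')-\alpha\big)\Big].
\]
The two brackets are the integrals of (\ref{coop}) and of its companion, so they are nonnegative. This proves (\ref{area}), and (\ref{two}) follows from (\ref{haz}).

If equality holds in (\ref{area}), then $\ts=\Theta$ for every square of $\mathcal F$ that shares the vertex $Q$ with $S$. For such a square $\ts-\Theta\ge\frac12\om(Q')-\alpha\ge0$, and its vertex $Q'$ runs over the whole segment. So $\om=2\alpha$ on the segment.

Conversely, assume $\om=2\alpha$ on the segment. Let $m(\ell)$ be the maximum of $\sigma-\Theta$ and $\ts-\Theta$ over the squares of $\mathcal F$ of side $\ell$. Then (\ref{coop}) and its companion give $m(\ell)\le C\int_0^\ell m$. So $m=0$, and equality holds.
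\end{proof}

\begin{theorem}\label{square}
If a $C^2$ isometric immersion has an asymptotic square with diagonal $d$, and its principal curvatures on the square are at most $M$ in size, then
\[
M\ \ge\ \cosh\frac d2 .
\]
For every $d>0$ equality is attained by Minding's square. Any square attaining it has the same first and second fundamental forms as Minding's.
\end{theorem}
\begin{proof}
Let $\cot\alpha=M$ and $d=2r$. By (\ref{range}), (\ref{haz}) and (\ref{area}),
\begin{equation}\label{chain}
2\pi-4\alpha\ \ge\ \om(P)+\om(P')=A(S)+\om(Q)+\om(Q')\ \ge\ 4\Theta_\alpha(r).
\end{equation}
So $\sin\alpha\cosh r\le\cos\alpha$, which is the inequality. We saw in section \ref{minding} that Minding's square attains it.

Assume equality, and center the square at the origin. Equality holds throughout (\ref{chain}), so $\om=2\alpha$ on the line $u+v=0$ by Theorem \ref{iso}. Let
\[
E(u,v)=\int_{-v}^u\int_{-x}^v\sin\om(x,y)\,dy\,dx .
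\]
Then $E_{uv}=\sin\om$ and $0\le E\le(u+v)^2/2$. By (\ref{haz}), $\om-E$ is a function of $u$ plus a function of $v$. It equals $2\alpha$ when $u+v=0$, so
\[
\om(u,v)=2\alpha+E(u,v)+F(u)-F(-v)
\]
for some function $F$. Since $\om\ge2\alpha$ everywhere, $F(x)-F(y)\ge-(x-y)^2/2$ for all $x$ and $y$. Hence $F$ is constant and $\om=2\alpha+E$. This Volterra equation has only one continuous solution, namely the solution of (\ref{pendulum}) with $s=u+v$. By Theorem \ref{hw}, $\om$ determines both fundamental forms up to the choice of normal.
\end{proof}

\subsection{The case of discs}
A square inscribed in a disc need not touch the boundary at its vertices. So we need an estimate at the other points of the square, which we get by using both diagonal directions at once.

\begin{proposition}\label{four}
Let $X$ be an asymptotic square defined on $[-a,a]^2$, on which the principal curvatures are at most $M$ in size. Given $(u,v)\in[-a,a]^2$, let
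\[
Y_1=(u,v),\quad Y_2=(v,u),\quad Y_3=(-u,-v),\quad Y_4=(-v,-u),
\]
and let $2r_{ij}$ be the distance between $X(Y_i)$ and $X(Y_j)$. Then
\[
\sinh r_{13}\,\sinh r_{24}\ \le\ M^2-1 .
\]
\end{proposition}
\begin{proof}
Let $\cot\alpha=M$, $\Theta_{ij}=\Theta_\alpha(r_{ij})$ and $\theta=\frac18\sum_i\om(Y_i)\in(0,\pi/2)$. Each of the pairs $\{Y_1,Y_4\}$ and $\{Y_2,Y_3\}$ is the pair of vertices $P,P'$ of a subsquare. Each of the pairs $\{Y_1,Y_2\}$ and $\{Y_3,Y_4\}$ plays the same role for the rotated net. Inequality (\ref{two}) also holds when the two points of a pair coincide, by (\ref{range}). Applying it four times we get
\[
\tfrac12(\Theta_{14}+\Theta_{23})\le\theta,\qquad \tfrac12(\Theta_{12}+\Theta_{34})\le\tfrac\pi2-\theta .
\]
By (\ref{Theta}),
\[
\sin^2\!\alpha\,\sinh^2r=\sin^2\Theta_\alpha(r)-\sin^2\!\alpha=\sin(\Theta_\alpha(r)-\alpha)\,\sin(\Theta_\alpha(r)+\alpha).
\]
Since $\sin x\sin y\le\sin^2\frac{x+y}2$, it follows that
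\begin{align*}
\sin^2\!\alpha\,\sinh r_{14}\sinh r_{23}&\le\sin^2\theta-\sin^2\!\alpha,\\
\sin^2\!\alpha\,\sinh r_{12}\sinh r_{34}&\le\cos^2\theta-\sin^2\!\alpha .
\end{align*}
In the Poincar\'e disc $\sinh\frac12\dist(x,y)=|x-y|/\sqrt{(1-|x|^2)(1-|y|^2)}$. So Ptolemy's inequality gives
\[
\sinh r_{13}\sinh r_{24}\le\sinh r_{14}\sinh r_{23}+\sinh r_{12}\sinh r_{34}\le\frac1{\sin^2\!\alpha}-2=M^2-1 .\qedhere
\]
\end{proof}

From now on $D\subset\Hy$ is the closed disc of radius $R$ and center $o$. An immersion of $D$ is understood to be defined on a slightly larger open disc. We write $M(f)$ for the largest size of a principal curvature of $f$ on $D$, and we normalize the map $\Phi$ by $\Phi(o)=0$.

\begin{theorem}\label{symmetric}
Let $R>0$, and let $f$ be a $C^2$ isometric immersion of $D$ whose second fundamental form is invariant under the reflections in two perpendicular diameters. Then $M(f)\ge\cosh R$. The bound is attained by Minding's hyperboloid.
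\end{theorem}
\begin{proof}
Let $\cot\alpha=M(f)$. Consider the numbers $a$ for which there is a continuous map $X$ from $[-a,a]^2$ to the interior of $D$ with $X(0)=o$ and $\Phi\circ X=\mathrm{id}$. Such a map is unique, it is an asymptotic square, and it exists for small $a$. By (\ref{haz}) and (\ref{range}), $4a^2\sin2\alpha\le2\pi$, so these numbers have a finite supremum $a_*$. The maps are uniformly Lipschitz, so they extend to an asymptotic square $X:[-a_*,a_*]^2\to D$. If its image missed $\partial D$, local inverses of $\Phi$ would extend it to a larger square. Hence $X(u,v)\in\partial D$ for some $(u,v)$.

A reflection preserving the second fundamental form has a principal direction along its axis, and it exchanges the two families of asymptotic lines. So the two reflections act on the forms $du,dv$ as the linear maps $(u,v)\mapsto(v,u)$ and $(u,v)\mapsto(-v,-u)$. By uniqueness, $X$ intertwines these linear maps with the reflections. The product of the reflections is the half-turn about $o$. Thus, in Proposition \ref{four}, both $X(Y_1),X(Y_3)$ and $X(Y_2),X(Y_4)$ are antipodal pairs on $\partial D$. We get $\sinh^2R\le M(f)^2-1$, as claimed.

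The hyperboloid with $\cot\alpha=\cosh R$ has the symmetries $\rho\mapsto-\rho$ and $z\mapsto-z$, and it attains the bound.
\end{proof}

Our last theorem assumes no symmetry.

\begin{theorem}\label{local}
Let $R>0$ and $\cot\alpha=\cosh R$, and let $o$ be the origin of the Fermi coordinates. There is $\varepsilon>0$ such that every $C^2$ isometric immersion $f$ of $D$ with $\|f-f_\alpha\|_{C^2(D)}<\varepsilon$ satisfies $M(f)\ge\cosh R$.
\end{theorem}
\begin{proof}
By Theorem \ref{square} it is enough to find an asymptotic square of $f$ in $D$ with diagonal $2R$. We use the coordinates $s=u+v$ and $t=u-v$ on $\R^2$. Let $\Phi_0$ be the embedding of $D$ given by (\ref{st}), let $s_0=s(R)$, and let $S_0=\{|s|+|t|\le s_0\}$. We call $(\rho,z)=(\pm R,0)$ the poles of $D$.

Take a point of $S_0$ with $|s|<s_0$. Since $\cos\Theta_\alpha(\rho)>\sin\alpha$ for $|\rho|<R$, its Fermi coordinates satisfy
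\[
R-|\rho|>(s_0-|s|)\sin\alpha\ge|z| .
\]
So it is at distance at most $|\rho|+|z|<R$ from $o$. Thus $S_0$ meets the curve $\Phi_0(\partial D)$ only at the images of the poles. There the curve is tangent to the lines $s=\pm s_0$. Choose an open arc $I\subset\partial D$ around the pole $\rho=R$, with antipodal arc $-I$, so small that $\Phi_0(I)$ and $\Phi_0(-I)$ are graphs over the $t$-axis with $|ds/dt|<1/2$.

As $f\to f_\alpha$ in $C^2(D)$, the asymptotic directions converge uniformly, so $\Phi\to\Phi_0$ in $C^1(D)$. For small $\varepsilon$, $\Phi$ is therefore an embedding of $D$, and $\Phi(I)$ and $\Phi(-I)$ are graphs with $|ds/dt|<1$. For $\Phi_0$, the function $y\mapsto t(y)-t(-y)$ on $I$ changes sign at the pole. So for $\Phi$ it has a zero $y$, which tends to the pole as $\varepsilon\to0$. Then $P=\Phi(y)$ and $P'=\Phi(-y)$ are opposite vertices of a coordinate square $S$, and $S$ tends to $S_0$.

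The sides of $S$ have slopes $ds/dt=\pm1$. Hence $S$ meets $\Phi(I)$ only at $P$, and $\Phi(-I)$ only at $P'$. The rest of $\Phi_0(\partial D)$ is compact and disjoint from $S_0$, so the rest of $\Phi(\partial D)$ misses $S$ when $\varepsilon$ is small. The interior of $S$ thus misses the Jordan curve $\Phi(\partial D)$ and contains $\Phi(o)$. We conclude that $S\subset\Phi(D)$, and $\Phi^{-1}|_S$ is the required square.
\end{proof}

\section{Discussion}
Theorem \ref{iso} is specific to squares. In a thin rectangle the area can be arbitrarily small while the diagonal stays fixed. In the proof, equal sides make the two ends of the diagonal move at the same speed, and this produces the common factor $\cos\td$ in the first two equations of (\ref{growQ}). The $C^2$ hypothesis enters through Theorem \ref{hw}. It excludes the $C^{1,1}$ surfaces of \cite{GV,SV}, whose asymptotic nets have branch points.

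By Theorem \ref{square}, an immersion of $D$ with $M(f)<\cosh R$ cannot contain an asymptotic square joining two antipodal points of $\partial D$. We have not been able to produce such a square in general. The obstacle is that an asymptotic line may touch $\partial D$ from inside, and so stop a growing square before its vertices reach the boundary. Proposition \ref{four} applies at such a point, but it bounds only a mean of two distances, and without symmetry these can differ. Theorems \ref{symmetric} and \ref{local} show that a counterexample, at any radius, would have to lack the double symmetry and stay away from the hyperboloid.

\end{document}
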